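\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tl}{\tilde}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Hyperbolicity via a maximum principle]{Hyperbolicity of renormalization of circle maps with a break via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that renormalization of circle maps with one break has a hyperbolic horseshoe attractor. The proof covers every size of the break and all irrational rotation numbers.
\end{abstract}

\maketitle

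\section{Preliminaries}

\subsection*{Circle maps with a break.}
A circle homeomorphism has a \emph{break of size} $c\neq1$ if it is a $C^{2+\epsilon}$ diffeomorphism away from one point, where its one-sided derivatives are positive and have ratio $c^2$. Its renormalizations are the rescaled first return maps to shrinking neighborhoods of that point. Khanin and Vul \cite{KV} showed that, for an irrational rotation number, they approach an invariant two-parameter family of pairs of M\"obius maps. Our subject is the dynamics of renormalization on this family. We keep the notation of \cite{KY}.

\subsection*{The M\"obius family.}
For $c>0$, $c\ne 1$, let
$$\cD_c=\{(a,v)\;|\;0<a\le c,\ a+v>c-1\}.$$
We identify a point $\zeta=(a,v)\in\cD_c$ with the pair of maps
$$F(z)=\frac{a+cz}{1-vz}\ \text{ on }[-1,0],\qquad G(z)=\frac{a(z-c)}{ac+(1+v-c)z}\ \text{ on }[0,a].$$
On $\cD_c$ we have $1+v>0$ and $c+av>0$. Both maps are increasing, and
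$$F(0)=a,\qquad G(0)=-1,\qquad F(-1)=G(a)=-\frac{c-a}{1+v}\in(-1,0].$$

\subsection*{The renormalization operator.}
The pair is \emph{renormalizable with height} $r\in\NN=\{1,2,\dots\}$ if
$$F(-1),\dots,F^r(-1)<0<F^{r+1}(-1).$$
(If the orbit of $-1$ hits $0$, the rotation number is rational, and such pairs will play no role.) The points $F^j(-1)$ increase with $j$, and $F$ vanishes at $-a/c$. Hence $\lambda=-F^r(-1)$ satisfies
\begin{equation}\label{lambda}
0<\lambda<\frac ac,\qquad \lambda\le\frac{c-a}{1+v}<1 .
\end{equation}
The \emph{renormalization} $\cR\zeta$ is the pair $(F^r\circ G,F)$ conjugated by $z\mapsto -z/a$. The invariance of the family is well known (see \cite{KK}). We verify it because we need the formula.

\begin{prop}\label{formula}
The pair $\cR\zeta$ is the point $(a',v')\in\cD_{1/c}$ given by
$$a'=\frac{\lambda}{a},\qquad v'=\frac{1-c+\lambda v}{c}.$$
\end{prop}

\begin{proof}
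Put
$$H_b(z)=\frac{a(z-cb)}{ac+(1+bv-c)z}.$$
Then $G=H_1$, and multiplying matrices gives $F\circ H_b=H_{-F(-b)}$. So $F^r\circ G=H_\lambda$. After the conjugation, $H_\lambda$ and $F$ become
$$\frac{a'+z/c}{1-v'z}\qquad\text{and}\qquad\frac{cz-1}{1+avz}.$$
These are the two maps with parameters $a',v',1/c$, because $1+v'-1/c=\lambda v/c$. Finally, $0<a'<1/c$ by \eqref{lambda}, and $a'+v'+1-1/c=\lambda(c+av)/(ac)>0$.
\end{proof}

Thus the size of the break alternates between $c$ and $1/c$ along an orbit of $\cR$. We write $\cT_c$ for the second iterate of $\cR$, acting in $\cD_c$, and set
$$\Delta_c=\{(a,v)\in\cD_c\;|\;0\le v/(c-1)\le1\}.$$

\subsection*{Rotation numbers.}
The maps $F$ on $[-1,-a/c]$ and $G\circ F$ on $[-a/c,0]$ define a homeomorphism of the circle $[-1,0]/(-1\sim0)$. We use the following classical facts about its rotation number $\rho(\zeta)\in[0,1]$ (see \cite[Chapter I]{MS}). It depends continuously on $\zeta$. It is irrational exactly when $\zeta$ is infinitely renormalizable. In that case $\rho(\zeta)$ is the continued fraction $[r_0,r_1,\dots]$, where $r_n$ is the height of $\cR^n\zeta$.

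\begin{prop}\label{realize}
Every sequence $r_0,r_1,\ldots\in\NN$ is the sequence of heights of some point $(a,0)\in\Delta_c$.
\end{prop}

\begin{proof}
Let $v=0$, so that $F(z)=a+cz$. At $a=c$ we have $\rho=1$. As $a$ decreases to $\max(0,c-1)$, each point $F^j(-1)$ tends to a negative limit, so $\rho\to0$. By continuity, $\rho$ takes the value $[r_0,r_1,\dots]$.
\end{proof}

\section{Earlier results and the main theorem}

The operator $\cT_c$ was studied by Khanin and Khmelev \cite{KK}, who showed that $\Delta_c$ absorbs all infinite orbits. Khanin and Teplinsky \cite{KT} found an involution which conjugates renormalization to its inverse. They constructed a horseshoe and proved exponential convergence to it. Khanin and Yampolsky \cite{KY} gave another construction for $c\in(0.5,2)\setminus\{1\}$, proved that the horseshoe is hyperbolic in this range, and conjectured that it is hyperbolic for all $c\neq1$. More recently, Ghazouani and Khanin \cite{GK} showed that renormalization preserves a symplectic form, and Goncharuk, Gorbovickis and Yampolsky \cite{GGY} obtained hyperbolic horseshoes for several small breaks and rotation numbers of bounded type.

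Let $\cA_c$ be the union of all bi-infinite orbits of $\cT_c$ contained in $\Delta_c$. Give $\Sigma_\NN=\NN^\ZZ$ the product topology, and let $\sigma$ be the left shift. Norms and distances in the theorem are Euclidean in the $(a,v)$-plane. Set
$$K=\max(c,1/c),\qquad \Lambda=1+\frac1{4K^3}.$$

\begin{thm}\label{main}
Let $c>0$, $c\neq1$.
\begin{enumerate}
\item There is a homeomorphism $\iota:\Sigma_\NN\to\cA_c$ such that
$$\rho(\iota((r_i)))=[r_0,r_1,\dots]\quad\text{and}\quad\cT_c\circ\iota=\iota\circ\sigma^2.$$
\item If $\zeta,\tl\zeta\in\cD_c$ have the same irrational rotation number, then
$$\|\cT_c^n\zeta-\cT_c^n\tl\zeta\|=O(\Lambda^{-n})\quad\text{and}\quad\dist(\cT_c^n\zeta,\cA_c)=O(\Lambda^{-n}).$$
\item Over $\cA_c$ the tangent bundle splits into continuous $D\cT_c$-invariant line fields $E^u\oplus E^s$. There is $C=C(c)$ such that for all $n\ge1$,
\begin{align*}
\|D\cT_c^nw\|&\ge C^{-1}\Lambda^{n}\|w\|&&\text{for }w\in E^u,\\
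\|D\cT_c^nw\|&\le C\Lambda^{-n}\|w\|&&\text{for }w\in E^s.
\end{align*}
\end{enumerate}
\end{thm}

The horseshoe of \cite{KT,KY} consists of bi-infinite orbits in $\Delta_c$ and realizes every sequence of heights, so by (1) it is our $\cA_c$. Parts (1) and (2) are Theorem 2.1 of \cite{KY}. Part (3), with $n$ large, gives their main result, Theorem 2.2, in the full conjectured range of $c$. We do not revisit the analyticity of the level curves of $\rho$, which is a corollary in \cite{KY}.

The argument of \cite{KY} combines a cone of monotone deformations, real \emph{a priori} bounds, the involution, approximation by periodic orbits, and a transversality result from \cite{KT}. We use none of these. All three parts will follow from one inequality, Proposition \ref{key}. It holds because the difference between two orbits with the same heights solves a scalar three-term recurrence which obeys a maximum principle.

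\begin{rem}
Reading hyperbolicity off a three-term recurrence is a familiar method for twist maps; see \cite{AMB}. Our coordinate $y$ is a multiple of $av$, a product which, to our recollection, already serves as a coordinate in \cite{KT}. Identity \eqref{D} expresses the invariance of an area form (compare \cite{GK}).
\end{rem}

\section{Expansion and contraction of renormalization}

\subsection*{An invariant triangle.}
For $(a,v)\in\cD_c$ put
$$x=\frac v{c-1},\qquad y=\frac{ax}c,$$
and consider the open triangle
$$\Omega=\{(x,y)\;|\;1-x<y<x<1\}.$$
On $\Omega$ we have $x>1/2$. The inverse change $(a,v)=(cy/x,(c-1)x)$ is a diffeomorphism of $\{x>0\}$, so it is bi-Lipschitz on $\Omega$. It maps $\Omega$ into $\Delta_c$, since $c>a>c(1-x)>c-1-v$. We may therefore measure distances in the $(x,y)$-plane. At each point of an orbit, the coordinates are taken with the current size of the break.

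Define
$$\ell_c(t)=1+(c-1)t,\qquad \phi_y(t)=\frac{c\,(t-y)}{\ell_c(t)}.$$
For $t\in[0,1]$ the number $\ell_c(t)$ lies between $1$ and $c$. For $y\in[0,1]$ the map $\phi_y$ is increasing on $[0,1]$, with
$$\phi_y'(t)=\frac{c\,\ell_c(y)}{\ell_c(t)^2},\qquad\phi_y(1)=1-y.$$
It is a rescaled copy of $F$, namely $\phi_y(-xz)=-xF(z)$. So a point with $0<x<1$ has height $r$ exactly when
\begin{equation}\label{height}
x>\phi_y(x)>\dots>\phi_y^r(x)>0\quad\text{and}\quad\phi_y^r(x)<y,
\end{equation}
and then $\phi^r_y(x)=\lambda x$. Proposition \ref{formula} gives $x'=1-\lambda x$ for every renormalizable point, and $y'=c\lambda x'/a$. For $0<x<1$, renormalization thus takes the form
\begin{equation}\label{R}
x'=1-\phi_y^r(x),\qquad yy'=x'(1-x').
\end{equation}
Let $\Omega_r$ be the open set of points of $\Omega$ with height $r$.

\begin{prop}\label{triangle}
\begin{enumerate}
\item[(a)] If $\zeta$ is renormalizable and $0<x<1$, then $\cR\zeta\in\Omega$.
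\item[(b)] Every infinite orbit of $\cR$ enters $\Omega$. It does so within three steps if it starts in $\Delta_c$.
\item[(c)] $\cR$ maps the sets $\Omega_r$ diffeomorphically onto disjoint open sets.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We have $0<1-x'<y$ and $1-x'\le\phi_y(x)<\phi_y(1)=1-y$. So $1-x'<y<x'<1$, and $y'=x'(1-x')/y$ also lies strictly between $1-x'$ and $x'$.

(b) Recall that $x'=1-\lambda x$ with $0<\lambda<1$. If $x\in[0,1]$, then $x'\in(0,1]$ and $x''\in(0,1)$, and (a) applies.

Suppose that an infinite orbit never has $x_n\in[0,1]$. Then $x_n$ alternates between $(1,\infty)$ and $(-\infty,0)$, and we may assume $x_0>1$. We get
$$1<x_{2n+2}<1+|x_{2n+1}|=\lambda_{2n}x_{2n}.$$
In particular $1<x_{2n}\le x_0$, so $1+v_{2n}\ge\kappa:=\min(c,1+v_0)>0$. By \eqref{lambda}, $c\lambda+(1+v)\lambda<c$, hence $\lambda_{2n}<c/(c+\kappa)$. This forces $x_{2n}\to0$, a contradiction.

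(c) From $(x',y')$ we recover $y=x'(1-x')/y'$. The points $\phi_y^j(x)$, $1\le j\le r$, lie below $1-y$, while $x>1-y$. So $r$ is the first $j$ with $\phi_y^{-j}(1-x')>1-y$, and $x=\phi_y^{-r}(1-x')$. For fixed $r$ these formulas are smooth.
\end{proof}

\subsection*{Comparing two points of the same height.}
For a quantity $q$ attached to two points $\zeta,\tl\zeta$, write $\delta q=\tl q-q$. Define a weight on $\Omega$ by
$$g_c(x,y)=\ell_c(y)\;\ell_{1/c}\!\left(\frac{x(1-x)}y\right).$$
Both arguments belong to $(0,1)$, so $1/K\le g_c\le K$. For two points of $\Omega$ set
$$\gamma=\sqrt{g_c(\zeta)g_c(\tl\zeta)}\in[1/K,K],\qquad h=x+\tl x-1>0.$$
Primes refer to the renormalized points; thus $\gamma'$ is formed with $g_{1/c}$.

\begin{prop}\label{step}
Let $\zeta,\tl\zeta\in\Omega_r$. Then $\gamma'/\gamma\ge1/K$, and for some $B\ge1/K$,
\begin{align}
\delta x'&=-\frac{\gamma'}{\gamma}\,(\delta x-B\,\delta y),\label{dx}\\
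\tl y\,\delta y'+y'\,\delta y&=-h'\,\delta x',\label{dy}\\
h+h'&\ge\frac1{2K}.\label{h}
\end{align}
\end{prop}

\begin{proof}
Identity \eqref{dy} is the difference of the second equations in \eqref{R} for the two points. Next,
$$1-x'\le\phi_y(x)\le K(x-y)<K(2x-1).$$
Adding the same inequality for $\tl\zeta$ gives $1-h'<2Kh$, which implies \eqref{h}.

For \eqref{dx}, write $\ell=\ell_c$. For $t,\tl t\in[0,1]$, clearing denominators gives
\begin{equation}\label{two}
\frac{\ell(t)\ell(\tl t)}{c}\bigl(\phi_{\tl y}(\tl t)-\phi_y(t)\bigr)
=\ell(y)\,\delta t-\ell(t)\,\delta y=\ell(\tl y)\,\delta t-\ell(\tl t)\,\delta y.
\end{equation}
Take a convex combination of the last two expressions in which $\delta t$ has the coefficient $\sqrt{\ell(y)\ell(\tl y)}$. For some $t^*$ between $t$ and $\tl t$ we obtain
$$\phi_{\tl y}(\tl t)-\phi_y(t)=\sqrt{\phi_y'(t)\,\phi'_{\tl y}(\tl t)}\;(\delta t-\beta\,\delta y),\qquad
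\beta=\frac{\ell(t^*)}{\sqrt{\ell(y)\ell(\tl y)}}\ge\frac1K .$$
Apply this $r$ times, along the orbits of $x$ and $\tl x$. The result is
$$-\delta x'=\sqrt{(\phi_y^r)'(x)\,(\phi^r_{\tl y})'(\tl x)}\;(\delta x-B\,\delta y),$$
where $B$ is the first $\beta$ plus positive multiples of the later ones. Hence $B\ge1/K$.

It remains to compute the derivatives. Let
$$Q(t)=\ell(t)\bigl(t-\phi_y(t)\bigr)=cy\;\ell_{1/c}\!\left(\frac{t(1-t)}y\right).$$
Taking $\tl y=y$ and $\tl t=\phi_y(t)$ in \eqref{two} shows that $Q(\phi_y(t))=\phi_y'(t)Q(t)$. Together with \eqref{R}, this gives
\begin{equation}\label{D}
(\phi^r_y)'(x)=\frac{Q(1-x')}{Q(x)}=\frac{\ell_{1/c}(y')}{\ell_{1/c}(x(1-x)/y)}=\frac{g_{1/c}(\zeta')}{g_c(\zeta)}.
\end{equation}
So the square root above equals $\gamma'/\gamma$. It is at least $1/K$, because \eqref{D} is a ratio of two numbers lying between $1$ and $1/c$.
\end{proof}

\subsection*{The maximum principle.}
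Put $\mu=\sqrt\Lambda$.

\begin{prop}\label{key}
There is $C=C(c)$ with the following property. Let $\zeta_n$ and $\tl\zeta_n$, $m\le n\le N$, be two orbit segments of $\cR$ in $\Omega$, with the same break sizes and the same heights $r_m,\dots,r_{N-1}$. Then
\begin{equation}\label{est}
\|\tl\zeta_n-\zeta_n\|\le C\left(\mu^{m-n}|\delta x_m|+\mu^{n-N}|\delta x_N|\right),\qquad m\le n<N.
\end{equation}
Similarly, an orbit $w_n=(\xi_n,\eta_n)$ of $D\cR$ along $\zeta_n$ satisfies
\begin{equation}\label{lin}
\|w_n\|\le C\left(\mu^{m-n}|\xi_m|+\mu^{n-N}|\xi_N|\right),\qquad m\le n<N.
\end{equation}
\end{prop}

\begin{proof}
Set $u_n=(-1)^n\delta x_n/\gamma_n$. Then \eqref{dx} reads
\begin{equation}\label{y}
\delta y_n=(-1)^{n+1}\frac{\gamma_n}{B_n}\,(u_{n+1}-u_n).
\end{equation}
Substitute this into \eqref{dy}, written for the step from $n-1$ to $n$. For $m<n<N$ we get
$$p_n(u_{n+1}-u_n)+q_n(u_{n-1}-u_n)=h_nu_n,$$
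where
$$p_n=\frac{\tl y_{n-1}}{B_n},\qquad q_n=\frac{y_n\gamma_{n-1}}{B_{n-1}\gamma_n}.$$
Both coefficients lie in $(0,K^2]$. Since $(p_n+q_n+h_n)u_n=p_nu_{n+1}+q_nu_{n-1}$, it follows that
\begin{equation}\label{max}
\max(|u_{n-1}|,|u_{n+1}|)\ge\left(1+\frac{h_n}{2K^2}\right)|u_n|.
\end{equation}
By \eqref{h}, the product of two consecutive factors $1+h_n/(2K^2)$ is at least $\Lambda$. So a product of $j$ consecutive factors is at least $\mu^{j-1}$.

Let $m<n<N$ and $u_n\ne0$. Suppose that the maximum in \eqref{max} is attained at $n+1$. Then $|u_{n+1}|>|u_n|$, so the next maximum is attained at $n+2$, and so on up to $N$. Hence $|u_N|\ge\mu^{N-n-1}|u_n|$. If the maximum is attained at $n-1$, the same argument gives $|u_m|\ge\mu^{n-m-1}|u_n|$. In all cases,
$$|u_n|\le\mu\left(\mu^{m-n}|u_m|+\mu^{n-N}|u_N|\right),\qquad m\le n\le N.$$
Now $|\delta x_n|$ and $|u_n|$ differ by a factor of at most $K$, and $|\delta y_n|\le K^2(|u_n|+|u_{n+1}|)$ by \eqref{y}. This proves \eqref{est}.

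The sets $\Omega_r$ are open, so \eqref{est} applies to the orbits of $\zeta_m$ and $\zeta_m+sw_m$ for small $s>0$. Dividing by $s$ and letting $s\to0$ gives \eqref{lin}.
\end{proof}

\section{Building the horseshoe}

\begin{prop}\label{orbit}
For every $(r_n)\in\Sigma_\NN$ there is a unique bi-infinite orbit $(\zeta_n)$ of $\cR$ in $\Omega$, with break size $c$ at time $0$, such that $\zeta_n$ has height $r_n$ for all $n$.
\end{prop}

\begin{proof}
Uniqueness follows from \eqref{est} on letting $m\to-\infty$ and $N\to\infty$.

For existence, use Proposition \ref{realize} to choose an orbit $\zeta_n^k$, $n\ge-2k$, with heights $r_n$, which starts in $\Delta_c$. It lies in $\Omega$ for $n\ge3-2k$. By \eqref{est}, for each $n$ the points $\zeta^k_n$ form a Cauchy sequence as $k\to\infty$. The limits $\zeta_n=(x_n,y_n)\in\overline\Omega$ satisfy \eqref{R} and the non-strict form of \eqref{height}, with $r=r_n$. We check that the required inequalities are strict, writing $\phi$ for the map $\phi_{y_n}$ at time $n$.

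If $y_n=0$, then $\phi$ preserves $(0,1]$, which contradicts $\phi^{r_n}(x_n)\le y_n$. So all $y_n$ are positive, and \eqref{R} shows that all $x_n<1$. Hence $\phi^{r_n}(x_n)=1-x_{n+1}>0$, which gives
$$x_n\ge\phi^{r_n-1}(x_n)>y_n\quad\text{for all }n.$$
Also $1-x_{n+1}\le\phi(x_n)<1-y_n$. By the second equation in \eqref{R}, the inequalities $y_{n+1}<x_{n+1}$ and $y_n<x_{n+1}$ become
$$\phi^{r_n}(x_n)=1-x_{n+1}<y_n\quad\text{and}\quad 1-x_{n+1}<y_{n+1}.$$
Thus $\zeta_n\in\Omega_{r_n}$ and $\cR\zeta_n=\zeta_{n+1}$ for all $n$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}(1).}
Set $\iota((r_n))=\zeta_0$. The rotation number of $\zeta_0$ is $[r_0,r_1,\dots]$, and uniqueness gives $\cT_c\circ\iota=\iota\circ\sigma^2$. By Proposition \ref{triangle}(b), every bi-infinite orbit in $\Delta_c$ lies in $\Omega$, so $\iota$ maps onto $\cA_c$.

If two sequences agree for $|n|\le N$, then by \eqref{est} their images are $O(\mu^{-N})$ apart. So $\iota$ is continuous. By Proposition \ref{triangle}(c), each $r_n$, $n\in\ZZ$, is determined by $\zeta_0\in\cA_c$ and is a locally constant function of it. So $\iota$ has a continuous inverse. \qed

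\subsection*{Proof of Theorem \ref{main}(2).}
The two orbits have the same heights, and both lie in $\Omega$ from some time $m$ on. Letting $N\to\infty$ in \eqref{est}, we get
$$\|\tl\zeta_{2n}-\zeta_{2n}\|\le C\mu^{m}\Lambda^{-n},\qquad 2n\ge m.$$
This is the first estimate. For the second, use part (1) to choose $\tl\zeta\in\cA_c$ with $\rho(\tl\zeta)=\rho(\zeta)$. \qed

\subsection*{Proof of Theorem \ref{main}(3).}
For a tangent vector $w$ at $\zeta_0\in\cA_c$, let $w_n=D\cR^nw=(\xi_n,\eta_n)$, $n\in\ZZ$. Define
$$E^s=\{w\;|\;\sup_{n\ge0}\|w_n\|<\infty\},\qquad E^u=\{w\;|\;\sup_{n\le0}\|w_n\|<\infty\}.$$
These are linear subspaces, and they are invariant under $D\cT_c$. Letting $N\to\infty$, respectively $m\to-\infty$, in \eqref{lin}, we obtain for all $j<k$
\begin{equation}\label{rates}
\|w_k\|\le C\mu^{j-k}\|w_j\|\ \text{ on }E^s,\qquad \|w_j\|\le C\mu^{j-k}\|w_k\|\ \text{ on }E^u.
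\end{equation}
With $j=0$ and $k=2n$ these are the required estimates. They also show that $E^s\cap E^u=\{0\}$.

To see that $E^s\neq\{0\}$, choose for each $N>0$ a unit vector $w$ with $\xi_N=0$; this is one linear condition in a plane. By \eqref{lin}, $\|w_n\|\le C$ for $0\le n<N$. Any limit point of these unit vectors as $N\to\infty$ therefore belongs to $E^s$. In the same way, unit vectors with $\xi_m=0$ accumulate, as $m\to-\infty$, on a unit vector of $E^u$. Hence $E^s$ and $E^u$ are complementary lines.

Finally, by \eqref{rates}, $w\in E^s$ if and only if $\|w_n\|\le C\|w\|$ for all $n>0$. The same holds for $E^u$ with $n<0$. These conditions are closed in $(\zeta_0,w)$, so both line fields are continuous. \qed

\end{document}
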